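\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent \textbf{Proof.}}{\qed\vspace{.5\baselineskip}}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\d{\partial}
\def\F{\mathcal{F}}
\def\Ax{\mathcal{A}}
\def\Mt{{\tilde M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cyc}{\langle c\rangle}
\newcommand{\ncl}{\langle\!\langle c^n\rangle\!\rangle}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Equidistribution of Boundary Slopes in Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of homological boundary slopes in deep finite covers of the exterior of a homotopically primitive knot in a closed hyperbolic $3$-manifold. The slopes equidistribute in angle, for the Euclidean structure given by the complex length of the knot. Equivalently, the eigenvalues of the linking matrix obey a Cauchy law. This gives formulas for lengths of closed geodesics, and for cusp shapes, in terms of linking numbers in finite covers.

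Subject code: 57K32, 57M10, 58J50
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact oriented $3$-manifold bounded by a torus $T$. A \emph{real slope} is a line in $H_1(T;\R)$. If $\Mt$ is a finite regular cover with $r$ boundary tori, the covering map identifies $H_1(\d\Mt;\R)$ with $H_1(T;\R)^r$. Let $i_*:H_1(\d\Mt;\R)\to H_1(\Mt;\R)$ be induced by inclusion. The \emph{multiplicity} of a real slope $s$ is $\dim(s^r\cap\ker i_*)$. For rational $s$, this counts the independent boundaries of embedded surfaces in $\Mt$ all of whose boundary curves cover $s$. As $\ker i_*$ is Lagrangian, the multiplicities add up to $r$. Dividing by $r$ gives a probability measure on the circle of real slopes, which we call the \emph{slope measure} of $\Mt$. When linking numbers are defined, the slopes with positive multiplicity correspond to the eigenvalues of a linking matrix.

Hatcher \cite{Hatcher} showed that $M$ itself has finitely many boundary slopes. Baker and Cooper \cite{BC} found infinitely many by passing to covers. Maher \cite{Maher} obtained every slope for hyperbolic punctured torus bundles and two-bridge knots, by studying $\ker i_*$ in particular covers, in the second case through Burde's dihedral linking numbers. It is now known that every slope on a hyperbolic cusp is covered by a boundary curve of some virtually embedded surface \cite{PW,CF,Wise}. These are existence results. They do not describe the slopes of a large cover as a whole, or say what its linking numbers measure.

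Homology in towers of covers is expected to reflect geometry. Normalized Betti numbers converge to $L^2$-Betti numbers \cite{Luck}, which vanish here, and the growth of torsion is conjectured to give the volume \cite{BV}. For knots in $S^3$ there is also an approximate relation between signature and cusp shape \cite{DJLT}. We prove an exact limit theorem, in which linking numbers give hyperbolic length.

Let $Y=\Gamma\backslash\H^3$ be a closed oriented hyperbolic $3$-manifold. Let $K$ be any oriented framed knot in $Y$ whose homotopy class $c\in\Gamma$ is \emph{primitive}, that is, non-trivial and not a proper power. Let $M$ be its exterior, with meridian $\mu$ and longitude $\lambda$. Write $\ell+i\theta$ for the complex length of $c$. The framing selects the real number $\theta$ from its class modulo $2\pi$, see Section \ref{curl}. If $K$ is a geodesic, $\theta$ is the angle through which the framing turns relative to parallel transport. We give $H_1(T;\R)$ the Euclidean structure defined by the linear map
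\[ u:H_1(T;\R)\to\mathbb{C},\qquad u(\mu)=2\pi i,\quad u(\lambda)=\ell+i\theta. \]

Let $\Gamma_n$ be finite index normal subgroups of $\Gamma$, indexed by an infinite set of positive integers $n$. We call the sequence \emph{deep} if $c^n\in\Gamma_n$, and the least word length of an element of $\Gamma_n$ outside the normal closure $\ncl$, divided by $n$, tends to infinity. This condition involves only the group. There is always a deep cofinal tower, see Section \ref{deep}. Let $Y_n$ and $M_n$ be the corresponding covers of $Y$ and $M$.

Our main result is:

\begin{thm}\label{main}
For any deep sequence, the slope measures of $M_n$ converge weakly to the uniform angular measure of the Euclidean structure $u$.

Equivalently, let $\Lambda_n$ be the linking form of the pre-image of $K$ in $Y_n$. For every real $t$, the proportion of the eigenvalues of $\Lambda_n/n$ which are at most $t$ converges to
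\[ \frac12+\frac1\pi\arctan\frac{2\pi t-\theta}{\ell}. \]
\end{thm}

The knot need not be a geodesic, and the spread of the eigenvalues depends only on its homotopy class.

The proof expresses linking numbers through the inverse of the curl operator, as in \cite{Vogel,DG}. The components of the pre-image of $K$ have length of order $n$, and the spread comes from eigenvalues of curl of order $1/n$. We show that at these frequencies the components behave like independent random vectors. Small cancellation theory and mixing take the place of independence, and lead to an equation of Marchenko--Pastur type \cite{MP}. Lemma \ref{qe} is modelled on quantum ergodicity for large covers \cite{LS}. The answer was suggested by the Cauchy law for the boundary values of random Herglotz functions \cite{AW}.

We deduce:

\begin{cor}\label{length}
The median eigenvalue of $\Lambda_n/n$ converges to $\theta/2\pi$, and the distance between the quartiles converges to $\ell/\pi$. Hence linking numbers in finite covers compute the marked complex length spectrum, and so the holonomy, of every closed hyperbolic $3$-manifold.
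\end{cor}

\begin{cor}\label{cusp}
If $M$ has one-cusped hyperbolic interior, then it has an exhausting sequence of finite regular covers whose slope measures converge to the uniform angular measure of the Euclidean cusp torus. One may use any sufficiently late term of any deep sequence for any sufficiently long Dehn filling.
\end{cor}

\begin{cor}\label{torsion}
In Theorem \ref{main}, let $M_n(s)$ be obtained by filling all $r$ boundary tori of $M_n$ along the same primitive curve $s$. There are constants $C_n$ such that, for each $\epsilon>0$,
\[ (1-\epsilon)\,C_n|u(s)|\;\leqslant\;|\operatorname{Tors}H_1(M_n(s);\Z)|^{1/r}\;\leqslant\;(1+\epsilon)\,C_n|u(s)| \]
for all $s$ outside a set whose upper density tends to zero as $n\to\infty$. Here the curves $s$ are ordered by $|u(s)|$.
\end{cor}

\section{General Discussion.}

Fix a deep sequence, and take $n$ large. The letters $A$ and $C$ denote constants independent of $n$, which may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-N})$ for every $N$. Put $Q=\Gamma/\Gamma_n$ and $R=\lceil(\log n)^2\rceil$, so that $n^Ce^{-\epsilon R}$ is negligible for each $\epsilon>0$.

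\subsection{Short Loops in the Covers.}

Let $\Ax$ be the axis of $c$, choose $o\in\Ax$, and put $|g|=d(o,go)$ for $g\in G=PSL_2(\mathbb{C})$. By an \emph{axis} we mean a $\Gamma$-translate of $\Ax$. As $c$ is primitive, the stabilizer of $\Ax$ is $\cyc$. The nearest point projection of one axis to another has diameter at most some constant $C_0$. For an axis $L$, let $d_L(x,y)$ be the distance between the projections of $x$ and $y$ to $L$. The \emph{overlap} of $\gamma\in\Gamma$ is $\ov(\gamma)=\max_L d_L(o,\gamma o)$.

We use three elementary facts.

\begin{enumerate}
\item[(i)] For $D\geqslant1$ we have $\sum_{|\gamma|\leqslant D}e^{-2|\gamma|}\leqslant CD$ and
\[ \sum_{|\gamma|\leqslant D}e^{-|\gamma|-|\gamma^{-1}g|}\leqslant CD^2e^{-|g|}. \]
For the second bound, note that at most $CDe^{2y}$ of the points $\gamma o$ lie at distance between $y$ and $y+1$ from $[o,go]$, and each contributes at most $Ce^{-|g|-2y}$.
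\item[(ii)] If $\gamma\notin\cyc$ is shortest in $\cyc\gamma\cyc$, then the elements $c^j\gamma c^k$ are distinct, and $|c^j\gamma c^k|\geqslant|\gamma|+(|j|+|k|)\ell-C$.
\item[(iii)] If $\ov(\gamma)\geqslant j\ell+C$ with $j\geqslant0$, then $\gamma=\gamma'c^{\pm j}\gamma''$ with $|\gamma'|+j\ell+|\gamma''|\leqslant|\gamma|+C$.
\end{enumerate}

We also need the Greendlinger lemma for high powers in a hyperbolic group. We state it in $\H^3$, where geodesic words are uniform quasi-geodesics.

\begin{thm}[{\cite[Lemmas 4.1 and 6.6]{Ol}}]\label{green}
For large $n$, each non-trivial $\kappa\in\ncl$ can be written as $\kappa=\gamma c^j\gamma'$, where $0.9n\leqslant|j|\leqslant n$ and $|\gamma|+|j|\ell+|\gamma'|\leqslant|\kappa|+C$.
\end{thm}

It follows that $d_{\gamma\Ax}(o,\kappa o)\geqslant0.8n\ell$. Also, for one choice of sign, the element $\kappa'=\gamma c^{\mp n}\gamma^{-1}\kappa$ satisfies
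\begin{equation}\label{shorten}
|\kappa'|\leqslant|\gamma|+|\gamma^{-1}\kappa'|\leqslant|\kappa|-0.8n\ell+C.
\end{equation}
For fixed $A$ and large $n$, deepness says that all $\kappa\in\Gamma_n$ with $|\kappa|\leqslant An$ lie in $\ncl$. In particular $c$ has order exactly $n$ in $Q$, and $K$ has $r=|Q|/n$ pre-images in $Y_n$.

\begin{lem}\label{few}
Fix $A$. For large $n$, the sum of $e^{-|\kappa|}$ over the non-trivial $\kappa\in\Gamma_n$ with $|\kappa|\leqslant An$ is at most $e^{-n\ell/2}$.
\end{lem}

\begin{pf}
Call the sum $\Sigma$. The element $\kappa$ is determined by $\gamma$, $\kappa'$ and a sign. So \eqref{shorten} and (i) give $\Sigma\leqslant Cn^2e^{-0.8n\ell}(1+\Sigma)$.
\end{pf}

Fix $A$ and $p\geqslant0$. A \emph{chain} is an expression
\[ g=\gamma_0c^{t_1}\gamma_1c^{t_2}\cdots\gamma_pc^{t_{p+1}}\in\Gamma_n,\qquad|\gamma_j|\leqslant An,\quad -n/2<t_j\leqslant n/2. \]
Its \emph{weight} is $\prod_j e^{-|\gamma_j|}$. Put $x_j=\gamma_0c^{t_1}\cdots\gamma_{j-1}$ for $1\leqslant j\leqslant p+1$. The chain is \emph{reduced} if $x_j\notin\cyc\Gamma_n$ for $1\leqslant j\leqslant p$.

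\begin{lem}\label{close}
Suppose that $\ov(\gamma_j)\leqslant v$ for all $j$, where $(p+1)(v+C_0)<0.8n\ell$. Then the exponents $t_j$ can be changed by multiples of $n$ so that $g=1$. If the chain is reduced, then $|t_{p+1}|\ell\leqslant(p+1)(v+C_0)$.
\end{lem}

\begin{pf}
Change the exponents by multiples of $n$ so as to minimize $|g|$. Then $|g|\leqslant Cn$, so $g\in\ncl$. The expression defines a broken geodesic from $o$ to $go$. It has $p+1$ sides which are translates of the segments $[o,\gamma_jo]$, and $p+1$ sides lying on the axes $x_j\Ax$.

Suppose $g\neq1$, and let $L=\gamma\Ax$ be the axis given by Theorem \ref{green}. If $L$ is none of the $x_j\Ax$, then projecting each side gives $d_L(o,go)\leqslant(p+1)(v+C_0)$, which is too small. If $L=x_j\Ax$, then replacing $t_j$ by $t_j\mp n$ replaces $g$ by $\gamma c^{\mp n}\gamma^{-1}g$, which is shorter by \eqref{shorten}. So $g=1$.

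The last side now lies on $\Ax$. If the chain is reduced, then $x_j\Ax\neq\Ax$ for $j\leqslant p$. Projecting the other sides to $\Ax$ bounds the length of the last one. Finally, the original $t_{p+1}$ has the least absolute value in its residue class.
\end{pf}

\begin{lem}\label{rare}
Fix $\epsilon>0$. The total weight of the chains in which some $\gamma_j$ has overlap at least $\epsilon R$ is negligible.
\end{lem}

\begin{pf}
Give $\R Q$ the trace $\operatorname{tr}$ which takes the coefficient of the identity. Let $w$ be the image in $\R Q$ of $\sum_{|\gamma|\leqslant(A+1)n}e^{-|\gamma|}\gamma$. It is self-adjoint. By (i) and Lemma \ref{few}, $\operatorname{tr}w^{2q}\leqslant n^C$ for each fixed $q$.

By (iii), the part of $w$ coming from elements with $|\gamma|\leqslant An$ and $\ov(\gamma)\geqslant\epsilon R$ is bounded, coefficient by coefficient, by $Ce^{-\epsilon R}w(c^k+c^{-k})w$ for a suitable $k$. Each sum over an exponent $t_j$ has operator norm at most $n$. H\"older's inequality for traces now bounds the total weight by $n^Ce^{-\epsilon R}$.
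\end{pf}

\subsection{Slopes and Linking Numbers.}

Let $K_1,\ldots,K_r$ be the pre-images of $K$. Their meridians $\mu_i$ and longitudes $\lambda_i$ map to $\mu$ and $n\lambda$. Let $E$ be the space of $x\in\R^r$ with $\sum x_i[K_i]=0$ in $H_1(Y_n;\R)$. Its codimension is at most $b_1(Y_n)$. Linking numbers, with self-linking given by the framing, define the symmetric form $\Lambda_n$ on $E$. We take its eigenvalues with respect to the standard inner product. By the definition of linking numbers,
\[ \ker i_*=\Big\{\sum x_i\lambda_i-\sum y_i\mu_i\;:\;x\in E,\ \ y\cdot x'=\Lambda_n(x,x')\text{ for all }x'\in E\Big\}. \]
So the multiplicity of the slope $\lambda-t\mu$ is that of $t$ as an eigenvalue of $\Lambda_n/n$, and the multiplicity of $\mu$ is the codimension of $E$. Note that $u(\lambda-t\mu)=\ell+i(\theta-2\pi t)$. The direction of this vector is uniformly distributed exactly when $t$ has the Cauchy distribution with centre $\theta/2\pi$ and scale $\ell/2\pi$. So it suffices to prove the second statement of Theorem \ref{main}, and that $b_1(Y_n)=o(r)$.

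\subsection{The Curl Operator.}\label{curl}

On pairs consisting of a $1$-form and a function, let
\[ B(w,f)=(*dw+df,\ d^*w). \]
This operator is self-adjoint, its square is the Laplacian, and on coclosed $1$-forms it is curl. Let $\F$ be the algebra of real Schwartz functions with compactly supported Fourier transform. For $f\in\F$, finite propagation speed shows that the kernel of $f(sB)$ on $\H^3$ vanishes at distances greater than $As$. Its kernel on a quotient is the sum of the translates.

\begin{thm}[Plancherel formula, see \cite{CH,CP}]\label{planch}
The coexact $L^2$ $1$-forms on $\H^3$ are a direct integral of pairwise inequivalent, irreducible, non-spherical representations $\pi_\nu$ of $G$, for $\nu\in\R$, and $B=\nu$ on $\pi_\nu$. On this subspace $h(B)$ has kernel
\[ \frac1{6\pi^2}\int_\R h(\nu)\,W_\nu(x,y)\,(1+\nu^2)\,d\nu, \]
where $W_\nu$ is the spherical function with $W_\nu(y,y)=I$. The orthogonal complement is a direct integral of spherical representations, and there $B^2\geqslant1$.
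\end{thm}

The function $W_\nu$ is elementary. Let $\rho$ be the distance from $y$, and let $Z$ be the cosine of the angle at $y$ from a unit vector $e$. Let $\star$ be the Hodge star on the distance spheres. Then
\begin{gather}
W_\nu(\cdot,y)e=\frac{3}{2(1+\nu^2)}\Big(\frac{2U}{\sinh^2\rho}\,Z\,d\rho+U'\,dZ-\nu U\star dZ\Big),\label{sph}\\
U(\rho)=\coth\rho\;\frac{\sin\nu\rho}{\nu}-\cos\nu\rho.\notag
\end{gather}
Indeed, $U''+\nu^2U=2U/\sinh^2\rho$, which says that this form has curl eigenvalue $\nu$, and $U\sim(1+\nu^2)\rho^2/3$ at zero. We have $|W_\nu|\leqslant1$, as $W_\nu$ is positive definite. Hence \eqref{sph} gives $|W_\nu|\leqslant Ce^{-\rho}$ for all $\nu$, and $|\d_\nu W_\nu|\leqslant C(1+\rho)^2e^{-\rho}$ for $|\nu|\leqslant1$.

\begin{lem}\label{kernel}
For $f\in\F$ and $s\geqslant1$, the kernel of $f(sB)$ on $\H^3$ is bounded by $Cs^{-1}e^{-\rho}$, where $C$ depends only on $f$.
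\end{lem}

\begin{pf}
The coexact part is at most $Ce^{-\rho}\int|f(s\nu)|(1+\nu^2)\,d\nu$. The remaining part involves $f(s\nu)$ only for $|\nu|\geqslant1$, integrated with polynomial weights against at most two derivatives of the scalar spherical functions $\sin\sigma\rho/(\sigma\sinh\rho)$. So it is $O(s^{-N}(1+\rho)e^{-\rho})$ for all $N$. This suffices, as we may assume $\rho\leqslant As$.
\end{pf}

Use the framing to identify a neighbourhood of $K$ with $K\times D^2$. Let $\Omega$ be the pull-back of a bump $2$-form of integral one on $D^2$. The $1$-form $*\Omega$ is coclosed. Let $\omega_i$ be its lift along $K_i$, and $\tilde\omega$ its lift along the $c$-invariant line over $K$ in $\H^3$. For $x,x'\in E$ we have the usual helicity formula
\begin{equation}\label{link}
\Lambda_n(x,x')=\sum_{i,j} x_ix'_j\ip{\omega_i}{B^{-1}\omega_j},
\end{equation}
where $B^{-1}$ is taken to be zero on $\ker B$.

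Choose a smooth compactly supported $1$-form $\xi$ with $\sum_{t\in\Z}c^t\xi=\tilde\omega$. For $x\in Q$, let $\xi_x$ be the form on $Y_n$ given by summing $\gamma\xi$ over the $\gamma$ which map to $x$. Then $\omega_1=\sum_{t\bmod n}\xi_{c^t}$, and the other $\omega_i$ are its translates under $Q$. Writing $k_h(g)=\ip{\xi}{h(B)g\xi}$ on $\H^3$, we have
\begin{equation}\label{unfold}
\ip{\xi_x}{h(B)\xi_y}=\sum_{\gamma\mapsto x^{-1}y}k_h(\gamma).
\end{equation}

We now define $\theta$. The knot $K$ lifts to the solid torus $V=\cyc\backslash\H^3$. Choose a framing of the core of $V$, and let $\theta_0$ be the angle through which it turns relative to parallel transport. Embed $V$ in $S^3$, preserving orientation, so that this framing is the zero framing. If the lift of $K$ then has self-linking number $k$, put $\theta=\theta_0+2\pi k$. This is independent of the framing of the core.

The form $\tilde\omega$ descends to a form $\omega$ on $V$. As it is coclosed, only the coexact part of the kernel contributes to its spectral measure for $B$. So this measure has the integrable density
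\begin{equation}\label{dens}
a(\nu)=\frac{1+\nu^2}{6\pi^2}\sum_{t\in\Z}\ip{\xi}{W_\nu c^t\xi},\qquad\text{and}\quad\sum_{t\in\Z}k_h(c^t)=\int h(\nu)a(\nu)\,d\nu.
\end{equation}
The bounds on $W_\nu$ show that $a$ is $C^1$ near zero. The geometry enters through the next lemma.

\begin{lem}\label{const}
We have $a(0)=\ell/2\pi^2$ and $\mathrm{p.v.}\int a(\nu)\,d\nu/\nu=\theta/2\pi$.
\end{lem}

\begin{pf}
Let $\Omega^0$ be a compactly supported closed $2$-form on $V$, dual to the core, and pulled back from a rotationally symmetric form on a normal disc by parallel transport. Let $\omega^0=*\Omega^0$ have spectral density $a^0$. Reflection in a plane containing $\Ax$ preserves the lift of $\omega^0$ and reverses curl, so $a^0$ is even. The form $W_0$ is closed in each variable and decays exponentially. So both pairings in \eqref{dens} may be replaced at $\nu=0$ by integrals along $\Ax$. By \eqref{sph},
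\[ a^0(0)=\frac{\ell}{6\pi^2}\cdot2\int_0^\infty\frac{3(\rho\coth\rho-1)}{\sinh^2\rho}\,d\rho=\frac{\ell}{2\pi^2}. \]

Now $\Omega-\Omega^0=d\eta$ for a compactly supported form $\eta$ on $V$. Therefore $a-a^0=\nu\, e(\nu)$, where $e$ is the joint spectral density of $\eta$ and $\omega+\omega^0$. As $e$ is integrable, $a(0)=a^0(0)$. Moreover
\[ \mathrm{p.v.}\int\frac{a(\nu)}\nu\,d\nu=\int e(\nu)\,d\nu=\int_V\eta\wedge(\Omega+\Omega^0). \]
By Stokes' theorem, the last integral is the difference between the helicities of $\Omega$ and $\Omega^0$ in $S^3$. These are $k$ and $-\theta_0/2\pi$.
\end{pf}

\subsection{Low Frequencies.}

Let $\tau$ be the trace divided by $r$, both for operators on $Y_n$ and for $r\times r$ matrices, and put $\|X\|_2^2=\tau(X^*X)$. For a function $h$, let $X_h$ be the matrix with entries $\ip{\omega_i}{h(nB)\omega_j}$. In this section we find the limiting distribution of the eigenvalues of $X_f$, for $f\in\F$.

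Put $a_0=\ell/2\pi^2$ and $b=\ell/\vol(Y)$. Write $\alpha\beta^*$ for the operator $\ip{\beta}{\cdot}\,\alpha$, and define
\[ P=\sum_i\omega_i\omega_i^*,\qquad P'=P-\omega_1\omega_1^*,\qquad P_R=\sum_{x\in Q}\sum_{|t|\leqslant R}\xi_{xc^t}\xi_x^*. \]
The operator $P_R$ is self-adjoint. Its norm is at most $CR$, as the supports of the $\xi_x$ have bounded multiplicity. If $\mathcal T$ is of trace class and commutes with $Q$, then
\begin{equation}\label{local}
\tau(\mathcal TP_R)=n\sum_{|t|\leqslant R}\ip{\xi_1}{\mathcal T\xi_{c^t}}.
\end{equation}

\begin{lem}\label{first}
Let $f\in\F$ and $S=f(nB)$. Then
\[ \tau(S)=\frac{a_0}b\int f+O(1/n),\qquad\ip{\omega_1}{S\omega_1}=a_0\int f+O(1/n). \]
If $\mathcal T'=(SP')^pS^{k+1}$, with $p,k\geqslant0$ fixed, then up to a negligible error
\[ \ip{\omega_1}{\mathcal T'\omega_1}=n\sum_{|t|\leqslant R}\ip{\xi_1}{\mathcal T'\xi_{c^t}}. \]
\end{lem}

\begin{pf}
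By Lemmas \ref{few} and \ref{kernel}, the non-trivial elements of $\Gamma_n$ make a negligible contribution to $\tau(S)$. By Theorem \ref{planch}, the identity contributes $n\vol(Y)\int f(n\nu)(1+\nu^2)\,d\nu/2\pi^2$, up to a negligible error.

Next, by \eqref{unfold}, $\ip{\omega_1}{S\omega_1}$ is $n$ times the sum of $k_{f(n\,\cdot)}$ over $\cyc\Gamma_n$. By Lemmas \ref{close} and \ref{rare} with $p=0$, the elements outside $\cyc$ are negligible. The rest give $n\int f(n\nu)a(\nu)\,d\nu$.

Finally, $\mathcal T'$ commutes with $c$, so the last formula is exact if $t$ runs over all residues modulo $n$. We have $P'=\sum\xi_x\xi_{xc^t}^*$, summed over $x\in Q-\cyc$ and $t$ modulo $n$. So \eqref{unfold} expands $\ip{\xi_1}{\mathcal T'\xi_{c^t}}$ as a sum over reduced chains with $t_{p+1}\equiv-t$. By Lemma \ref{kernel}, each term is bounded by a constant times the weight of the chain. If $R<|t|\leqslant n/2$, then Lemma \ref{close} shows that some $\gamma_j$ has overlap at least $\epsilon R$, where $\epsilon>0$ is independent of $n$. Now apply Lemma \ref{rare}.
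\end{pf}

The next lemma says that $P_R$ is close to a scalar at low frequencies.

\begin{lem}\label{qe}
If $\chi\in\F$, then $\|\chi(nB)(P_R-b)\chi(nB)\|_2^2=O(n^{-1/2})$.
\end{lem}

\begin{pf}
Put $\psi=\chi^2$ and $\Psi=\psi(nB)$. The quantity to be estimated is
\[ \tau(\Psi P_R\Psi P_R)-2b\,\tau(\Psi^2P_R)+b^2\tau(\Psi^2). \]
By Lemma \ref{first} and \eqref{local}, the last two terms add up to $-a_0b\int\psi^2+O(1/n)$. So we must show that the first is $a_0b\int\psi^2+O(n^{-1/2})$.

Let $\zeta=\sum_{|t|\leqslant R}c^t\xi$. Unfolding to $\H^3$ gives
\[ \tau(\Psi P_R\Psi P_R)=n\sum_{\gamma\in\Gamma}\sum_{\kappa\in\Gamma_n}\ip{\xi}{\Psi\gamma\zeta}\ip{\gamma\xi}{\Psi\kappa\zeta}. \]
By (i) and Lemmas \ref{few} and \ref{kernel}, the terms with $\kappa\neq1$ contribute at most $n^Ce^{CR-n\ell/2}$. This leaves $n\sum_\gamma F(\gamma)$, where
\[ F(g)=\ip{\xi}{\Psi g\zeta}\ip{g\xi}{\Psi\zeta}. \]
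We have $|F(g)|\leqslant e^{CR-2|g|}$, and $F$ vanishes for $|g|>Cn$.

We now replace the sum by an integral. Normalize Haar measure so that $\Gamma\backslash G$ has volume $\vol(Y)$. Put $\delta=\exp(-(\log n)^3)$ and $D=(\log n)^4$. Let $\beta\geqslant0$ be a standard bump function of integral one, supported within $\delta$ of the identity of $G$, and let $\Phi$ be its periodization on $\Gamma\backslash G$. Then
\begin{equation}\label{smooth}
\sum_\gamma\iint\beta(v)\beta(v')F(v^{-1}\gamma v')\,dv\,dv'=\int_GF(g)\ip{\Phi}{g\Phi}\,dg.
\end{equation}
For $v$ in the support of $\beta$, the forms $v\xi-\xi$ and $v\zeta-\zeta$ have $L^1$ norm at most $\delta e^{CR}$. So Lemma \ref{kernel} shows that the left side differs from $\sum_\gamma F(\gamma)$ by at most $n\delta e^{CR}$, which is negligible.

By exponential mixing on $\Gamma\backslash G$ \cite{Moore,KM}, there is an $\epsilon_0>0$ such that
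\[ |\ip{\Phi}{g\Phi}-1/\vol(Y)|\leqslant\delta^{-C}e^{-\epsilon_0|g|}. \]
So replacing $\ip{\Phi}{g\Phi}$ by $1/\vol(Y)$ in the region $|g|\geqslant D$ makes a negligible change. For the region $|g|<D$, Lemma \ref{kernel}, Cauchy--Schwarz and (i) give
\[ \sum_{|\gamma|\leqslant D+1}|F(v^{-1}\gamma v')|\leqslant\frac C{n^2}\sum_{|t|,|t'|\leqslant R}\ \sum_{|\gamma|\leqslant D+1}e^{-|\gamma c^{t'}|-|c^{-t}\gamma|}\leqslant\frac{CR^2D}{n^2}. \]
By \eqref{smooth} applied to the restriction of $|F|$, this also bounds the integral of $|F(g)|\ip{\Phi}{g\Phi}$ over $|g|<D$. The same estimate holds for the integral of $|F|$ over this region. Hence
\[ \tau(\Psi P_R\Psi P_R)=\frac n{\vol(Y)}\int_GF+O\big((\log n)^8/n\big). \]

Now $\int_GF=\ip{\xi}{\Psi\bar P\Psi\zeta}$, where $\bar P=\int_G(g\zeta)(g\xi)^*dg$. This operator has norm at most $CR$ and commutes with $G$. By Theorem \ref{planch} it preserves the coexact forms and their complement, and acts on $\pi_\nu$ by a scalar $\bar p(\nu)$. Let $a_R$ be the part of the sum \eqref{dens} with $|t|\leqslant R$. For $h$ smooth and supported in $(-1,1)$, the kernel of $h(B)\bar P$ has trace $\ip{\xi}{h(B)\zeta}=\int ha_R$ at each point of the diagonal. Comparing with Theorem \ref{planch} gives $\bar p=2\pi^2a_R/(1+\nu^2)$ on $(-1,1)$.

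The norm of $\Psi$ on the spectral subspace $|\nu|>1/2$ is negligible, and so is $a_R-a$ on $[-1/2,1/2]$. Therefore
\[ \frac n{\vol(Y)}\int_GF=\frac{2\pi^2n}{\vol(Y)}\int_{-1/2}^{1/2}\frac{\psi(n\nu)^2a(\nu)^2}{1+\nu^2}\,d\nu+O(1/n)=a_0b\int\psi^2+O(1/n), \]
as required.
\end{pf}

\begin{lem}\label{mp}
For $f\in\F$, the eigenvalue distribution of $X_f$ converges weakly to a probability measure $\sigma_f$. If $1/J(z)=\int(z-t)^{-1}d\sigma_f(t)$, then for $\im z>0$
\begin{equation}\label{eqn}
z=J+a_0\int_\R\frac{f(x)J}{J-bf(x)}\,dx.
\end{equation}
\end{lem}

\begin{pf}
Put $S=f(nB)$, and define
\[ U_{k,p}=\tau\big(S^k(PS)^p\big),\qquad w_{k,p}=\ip{\omega_1}{(SP')^pS^{k+1}\omega_1},\qquad m_p=\tau(X_f^p). \]
Thus $m_0=1$, and $m_p=U_{0,p}=\ip{\omega_1}{(SP)^{p-1}S\omega_1}$ for $p\geqslant1$. Let $\mathcal T=(SP)^pS^{k+1}$ and $\mathcal T'=(SP')^pS^{k+1}$. Then $\tau(\mathcal T)=U_{k+1,p}$ and $\ip{\omega_1}{\mathcal T\omega_1}=U_{k,p+1}$. We have the telescoping identity
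\[ \mathcal T-\mathcal T'=\sum_{j=1}^p(SP)^{j-1}S\,\omega_1\omega_1^*\,(SP')^{p-j}S^{k+1}. \]
Pairing with $\omega_1$ on both sides gives
\begin{equation}\label{rec1}
U_{k,p+1}=\sum_{j=0}^pm_jw_{k,p-j}.
\end{equation}
Pair instead with $\xi_1$ and $\xi_{c^t}$. By symmetry under $c$, the $j$-th term becomes $m_jw_{k,p-j}/n^2$. So Lemma \ref{first} and \eqref{local} give, up to a negligible error,
\begin{equation}\label{rec2}
w_{k,p}=\tau(\mathcal TP_R)-\frac{2R+1}n\sum_{j=1}^pm_jw_{k,p-j}.
\end{equation}

Suppose first that $f\geqslant0$ and $k=0$. Then $\mathcal T$ is positive, so $|\tau(\mathcal TP_R)|\leqslant CR\,\tau(\mathcal T)\leqslant CR\,m_p$. Induction on $p$, using \eqref{rec1} and \eqref{rec2}, shows that each $m_p$ is bounded by a power of $R$.

For general $f$, choose $\chi\in\F$ with $\chi^2\geqslant|f|$. A sum of the integer translates of one non-negative element of $\F$, with suitable rapidly decreasing coefficients, will do. Write $\chi$ also for $\chi(nB)$. Then $\mathcal T=\chi(S_0\,\chi P\chi)^pS_1\chi$, where $S_0$ and $S_1$ have bounded norm. For $p\geqslant1$, H\"older's inequality gives
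\[ |\tau(\mathcal T(P_R-b))|\leqslant C\,\tau\big((\chi P\chi)^{2p}\big)^{1/2}\,\|\chi(P_R-b)\chi\|_2. \]
The first trace on the right is a moment of $X_{\chi^2}$, so it is bounded by a power of $R$. By Lemma \ref{qe} the product tends to zero. Thus $\tau(\mathcal TP_R)=bU_{k+1,p}+o(1)$. For $p=0$ this follows from Lemma \ref{first}.

Induction on $p$ now shows that all our quantities converge. Use the same letters for the limits. They satisfy
\[ U_{k,p+1}=b\sum_{j=0}^pm_jU_{k+1,p-j},\qquad U_{k,0}=\frac{a_0}b\int f^k\quad(k\geqslant1). \]
Form the power series $H=\sum_pm_py^{p+1}$ and $U_k=\sum_pU_{k,p}y^p$ for $k\geqslant1$. Then $U_k=U_{k,0}+bHU_{k+1}$ and $H/y=1+bHU_1$. Therefore
\[ H=y\Big(1+a_0\int\frac{fH}{1-bfH}\,dx\Big). \]
As $f$ is bounded and integrable, the implicit function theorem shows that $H$ converges near zero. So the limits $m_p$ are the moments of a compactly supported measure $\sigma_f$, and weak convergence follows. Putting $y=1/z$ gives \eqref{eqn} for large $z$. It extends analytically to the upper half plane, since $\im J\geqslant\im z$.
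\end{pf}

\subsection{Proof of Theorem \ref{main}.}

By \eqref{link}, $\Lambda_n/n$ is the restriction of $X_{1/x}$ to $E$. Fix an even non-negative $\phi\in\F$ with $\phi(0)=1$. For small $\epsilon$ and large $L$, write $1/x=e_\epsilon+f_{\epsilon,L}+g_L$, where
\[ e_\epsilon=\frac{\phi(x/\epsilon)}x,\qquad f_{\epsilon,L}=\frac{\phi(x/L)-\phi(x/\epsilon)}x,\qquad g_L=\frac{1-\phi(x/L)}x. \]
All of these are taken to vanish at zero. We treat the three terms in turn. The constants $A$ and $C$ below do not depend on $\epsilon$ or $L$, and $o(1)$ refers to $n\to\infty$.

\smallskip
\emph{The first term.} Apply the trace estimate of Lemma \ref{first} to a rescaling of $\phi$. It shows that $nB$ has at most $(C\sqrt\epsilon+o(1))r$ eigenvalues in $[-\sqrt\epsilon,\sqrt\epsilon]$. In particular $b_1(Y_n)=o(r)$. Outside this interval we have $|e_\epsilon|\leqslant\epsilon^{-3/2}x^2\phi(x/\epsilon)$. This majorant lies in $\F$ and has integral $C\epsilon^{3/2}$. So by Lemma \ref{first}, $X_{e_\epsilon}$ is the sum of a matrix of rank at most $(C\sqrt\epsilon+o(1))r$, and a matrix $X'$ with $\tau|X'|\leqslant C\epsilon^{3/2}+o(1)$.

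\smallskip
\emph{The third term.} We claim that
\begin{equation}\label{tail}
\Big\|X_{g_L}-\frac\theta{2\pi}I\Big\|_2\leqslant CL^{-1/2}+o(1).
\end{equation}
Let $f_*=g_1-g_2\in\F$ and $s_j=n/(2^jL)$, and choose $q$ with $1\leqslant s_q<2$. Then
\[ g_L(nB)=\sum_{j<q}\frac{s_j}n\,f_*(s_jB)+\frac{s_q}n\,g_1(s_qB). \]
The function $g_1$ is bounded and has compactly supported Fourier transform. Let $h(B)$ be the summand with scale $s_j$. By Lemma \ref{kernel}, or by the operator norm when $j=q$, we have $|k_h(\gamma)|\leqslant Cn^{-1}e^{-|\gamma|}$. Also $k_h(\gamma)=0$ for $|\gamma|>As_j$. As $s_j\leqslant n/L$ and $L$ is large, Lemma \ref{close} applies to every chain with $p\leqslant1$ made from the supports of these functions.

Taking $p=0$, we see that only $\cyc$ contributes to the diagonal entries of $X_{g_L}$. By \eqref{dens} they equal
\[ \int\big(1-\phi(n\nu/L)\big)\frac{a(\nu)}\nu\,d\nu, \]
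which converges to $\theta/2\pi$ by Lemma \ref{const}.

For one summand $h(B)$, the square of the norm of the off-diagonal part is $\ip{\omega_1}{h(B)P'h(B)\omega_1}$. This is $n$ times the sum of $k_h(\gamma_0)k_h(\gamma_1)$ over reduced chains with $p=1$. By Lemma \ref{close}, $\gamma_1\in\cyc\gamma_0^{-1}\cyc$, and by (ii) the pair $(\gamma_0,\gamma_1)$ determines the chain. Sum over each double coset using (ii), and then over the double cosets using (i). The result is at most
\[ \frac Cn\sum_{|\gamma|\leqslant As_j}e^{-2|\gamma|}\leqslant\frac{Cs_j}n=\frac C{2^jL}. \]
Taking square roots and summing over $j$ proves \eqref{tail}.

\smallskip
\emph{The second term.} The function $f=f_{\epsilon,L}$ lies in $\F$, is odd, and satisfies $|f|\leqslant C/|x|$. So \eqref{eqn} reads $z=J+\Theta(J)$, where
\[ \Theta(J)=a_0\int_0^\infty\frac{2bf^2J}{J^2-b^2f^2}\,dx. \]
For real $y$ we have $|J^2-y^2|\geqslant\max(|J|,|y|)^2\im J/|J|$. Hence the integrand is at most $C\min(|J|^2,x^{-2})/\im J$, and $|\Theta(J)|\leqslant C|J|/\im J$. If $\im z$ is larger than a fixed constant, it follows that $|J|\leqslant2|z|$. So $J$ stays in a compact subset of the upper half plane as $\epsilon\to0$ and $L\to\infty$. On such sets, dominated convergence gives
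\[ \Theta(J)\to a_0\int_0^\infty\frac{2bJ}{J^2x^2-b^2}\,dx=-i\pi a_0 \]
uniformly. Thus $J\to z+i\pi a_0$. This says that $\sigma_f$ converges to the Cauchy distribution with centre zero and scale $\pi a_0=\ell/2\pi$.

\smallskip
Finally, consider the Stieltjes transform $\tau((z-X)^{-1})$ of a symmetric matrix $X$. It changes by $O(k/r)$ when we add a symmetric matrix of rank $k$, or restrict to a subspace of codimension $k$. It changes by at most $\tau|X'|/(\im z)^2$ when we add a symmetric matrix $X'$, and $\tau|X'|\leqslant\|X'\|_2$. Let $n\to\infty$, and then let $\epsilon\to0$ and $L\to\infty$. We conclude that the eigenvalue distribution of $\Lambda_n/n$ converges to the Cauchy distribution with centre $\theta/2\pi$ and scale $\ell/2\pi$. Theorem \ref{main} follows.

\subsection{Remarks on Deep Sequences.}\label{deep}

The group $\Gamma$ is virtually compact special \cite{Agol}, and $\cyc$ is malnormal and quasiconvex. So Wise's malnormal special quotient theorem \cite{Wise,AGM} gives an $n_0$ such that $\Gamma/\ncl$ is virtually special, and hence residually finite, whenever $n_0$ divides $n$. Choose a finite quotient of this group in which every non-trivial element of word length at most $n^2$ survives, and let $\Gamma_n$ be the kernel in $\Gamma$. This is a deep sequence. Taking $n=k!\,n_0$, and intersecting each subgroup with the previous ones, gives a deep tower. By Theorem \ref{green}, the injectivity radius tends to infinity in any deep sequence, so the tower is cofinal. This is our only use of virtual specialness.

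The proof needs control of the covers at distances much larger than $n$. It does not apply to congruence covers, and we do not know whether the same law holds for them.

\subsection{A Remark on Maher's Condition.}

The third hypothesis of \cite[Theorem 1.1]{Maher} asks that $\ker i_*$ project onto the first homology of a boundary torus. For large $n$ this holds at every boundary torus of $M_n$. Otherwise the image at one torus would lie in a line $s$. As the cover is regular, we would have $\ker i_*=s^r$, and the slope measure would be a point mass, contrary to Theorem \ref{main}.

\section{Closed Hyperbolic Manifolds.}

The limiting distribution function in Theorem \ref{main} is continuous and strictly increasing, so quantiles converge. Its median is $\theta/2\pi$, and its quartiles are $(\theta\pm\ell)/2\pi$.

Every primitive element $c$ is represented by a knot, and has a deep sequence. Neither the notion of a deep sequence nor the forms $\Lambda_n$ refer to the metric. So we obtain $\operatorname{trace}^2c=4\cosh^2((\ell+i\theta)/2)$ from topological data alone. Every non-trivial element of $\Gamma$ is a power of a primitive one, and the squared traces determine an irreducible representation in $PSL_2(\mathbb{C})$ up to conjugacy. This proves Corollary \ref{length}, which may be regarded as a numerical form of Mostow rigidity.

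\section{One-cusped Manifolds.}

Suppose $M$ has one-cusped hyperbolic interior. We use Thurston's Dehn filling theorem, in the form given in \cite[Section 4]{NZ}. For all but finitely many slopes $\alpha$, the filling $M(\alpha)$ is hyperbolic, and its core is a simple closed geodesic, so is primitive. The map $u$ for this knot is the logarithm of the derivative of the peripheral holonomy. As $\alpha\to\infty$, these maps converge up to a complex scalar to the Euclidean structure on the cusp torus. So their uniform angular measures converge to that of the cusp.

Apply Theorem \ref{main} to the core of $M(\alpha)$. For $\alpha$ long, and then $n$ large, the slope measure of $M_n$ is as close as we wish to the uniform measure of the cusp. The holonomies of the fillings converge to that of $M$. So any finite set of non-trivial elements of $\pi_1M$ survives in $\pi_1M(\alpha)$ for long $\alpha$, and then in $Q$ for large $n$. Hence the covers can be chosen to exhaust $\pi_1M$. This proves Corollary \ref{cusp}.

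\section{Dehn Fillings of the Covers.}

Let $s_1,\ldots,s_r$ be the real slopes of $M_n$, listed with multiplicity. Diagonalizing $\Lambda_n$ gives a basis $e_j$ of $\R^r$ such that $\ker i_*=\bigoplus_j s_j\otimes e_j$ in $H_1(T;\R)\otimes\R^r$.

Suppose $s$ is not parallel to any $s_j$. Then the $r$ filling curves are independent in $H_1(M_n;\R)$. Modulo torsion, they span a subgroup of finite index in the saturation of the image of $H_1(\d M_n;\Z)$. The order of $\operatorname{Tors}H_1(M_n(s);\Z)$ is this index times the order of $\operatorname{Tors}H_1(M_n;\Z)$. Computing the index as a determinant in the basis $e_j$ gives
\[ |\operatorname{Tors}H_1(M_n(s);\Z)|=C_n'\,|u(s)|^r\prod_j|\sin\angle(s,s_j)|, \]
where $C_n'$ does not depend on $s$.

The function $\frac1r\sum_j\log|\sin\angle(s,s_j)|$ is the convolution of the slope measure with a fixed integrable function of the angle. By Theorem \ref{main} it converges in $L^1$, and so in measure, to the constant $-\log2$. For fixed $n$ it is continuous away from finitely many directions, and the primitive vectors of a lattice equidistribute in angle. Taking $C_n=\frac12(C_n')^{1/r}$ proves Corollary \ref{torsion}.

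\end{document}
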